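# EXACT RATE OF CONVERGENCE OF GRAPH CHEEGER CONSTANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw $n$ independent points on a compact $d$-dimensional manifold, join those at distance at most $h$, and put $k=nh^d$. The normalized Cheeger constant of this graph converges to a weighted Cheeger constant of the manifold. We determine the order of the error. Up to an explicit remainder, the graph constant lies below its limit by an amount of order $k^{-2/3}$ if $d=2$, $(\log k)/k$ if $d=3$, and $1/k$ if $d\ge4$. We assume that the optimal sets are smooth, which is automatic for $d\le7$. A rate for the optimal cuts follows as a corollary.

**Key-words:** Cheeger cut, Random geometric graph, Kernel estimate, Rate of convergence.

**2020 Mathematics Subject Classification:** 62H30, 60D05, 49Q20.

## 1. Introduction

Many clustering methods join nearby observations by edges, and then look for a balanced partition which cuts few edges (see Shi and Malik [1]). The basic criterion of this kind is the Cheeger constant. This paper studies how accurately it estimates its population counterpart.

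Let $M$ be a compact connected smooth Riemannian manifold without boundary, of dimension $d\ge2$. Let $X_1,\dots,X_n$ be independent with law $\mu$ and density $f$, and let $\mu_n$ be their empirical measure. Given a bandwidth $h=h(n)$, put
$$J(x,x')=\frac{\mathbf 1_{\{\mathrm{dist}(x,x')\le h\}}}{\sigma h^{d+1}},\qquad \sigma=\int_{|v|\le1}(v_1)_+\,dv,\qquad \beta(u)=\min(u,1-u).$$
The mean degree of the graph is of order $k=nh^d$. The normalized cut of a set $A$ and the graph Cheeger constant are
$$P_n(A)=\iint_{A\times A^c}J\,d\mu_n\,d\mu_n,\qquad \mathcal I_n=\min_{0<\mu_n(A)<1}\frac{P_n(A)}{\beta(\mu_n(A))}.$$
Their population versions are
$$P(E)=\int_{\partial^*E}f^2\,d\mathcal H,\qquad \mathcal I=\min_{0<\mu(E)<1}\frac{P(E)}{\beta(\mu(E))},$$
where $\mathcal H$ is the $(d-1)$-dimensional Hausdorff measure and $\partial^*E$ is the reduced boundary. Minimizers of the first problem are called *optimal cuts*, and those of the second *Cheeger sets*.

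For a fixed set, the behavior of $P_n(E)$ is well understood (García Trillos, Slepčev and von Brecht [2]). The difficulty is the minimum over all subsets of the sample. Arias-Castro, Pelletier and Pudlo [3] proved consistency when the minimum is restricted to regular sets. The restriction was removed in [4, 5], and Müller and Penrose [6] reached the condition $k/\log n\to\infty$ in all dimensions. The closest work to ours is that of García Trillos, Murray and Thorpe [7], who obtained the first rates, for uniform samples on a manifold. Their argument transports a continuous measure onto $\mu_n$. It bounds the error by a fractional power of $h$ plus a power of $(\log n)/k$ whose exponent is at most $1/d$. To our knowledge, the true order of the error has remained unknown in every dimension.

Theorem 2.1 gives matching upper and lower bounds. Apart from a remainder, $\mathcal I-\mathcal I_n$ is positive and of order
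$$\omega=\begin{cases}k^{-2/3}&\text{if } d=2,\\ (\log k)/k&\text{if } d=3,\\ 1/k&\text{if } d\ge4.\end{cases}$$

The starting point is Cadre's analysis [8] of plug-in level sets. He showed that their error is confined to a thin layer around the true boundary. He evaluated it by making a normal approximation at each point, integrating across the layer, and adding nearly independent contributions along the boundary. The same mechanism acts on cuts. A vertex benefits from changing sides when a kernel estimate, the signed count of its neighbors, has the wrong sign. This occurs in a layer of width $hk^{-1/2}$, and each such vertex saves a fraction $k^{-1/2}$ of its edges. The total gain is of order $1/k$. Applied to pieces of boundary of diameter $Lh$, the same computation gives $L^{3-d}/k$, as long as the layer stays thinner than $h$. This explains the three cases.

We borrow several other ideas. The balance between surface tension and disorder goes back to Larkin [9], and was studied rigorously for a lattice model in [10]. The logarithm for $d=3$ arises as in planar optimal matching [11, 12]. To exclude better cuts, we use the nonlocal calibration of Cabré [13] and Pagliari [14]. We also use a Lyapunov–Schmidt reduction, as Chodosh, Engelstein and Spolaor [15] did for degenerate isoperimetric problems.

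Section 2 states the results. Theorem 2.1 is proved in Section 3 and Corollary 2.1 in Section 4. The appendix contains a truncation lemma.

## 2. The main results

**2.1. Estimation of the Cheeger constant.** We work under three hypotheses.

- **H1.** The density $f$ is positive and of class $C^\infty$.
- **H2.** Every Cheeger set is, up to a null set, an open set with $C^\infty$ boundary.
- **H3.** $k/\log n\to\infty$ and $h\log n\to0$.

Cheeger sets are isoperimetric regions when the metric is multiplied by $f^{-2}$ and given the density $f^{d+1}$. Hence **H1** implies **H2** for $d\le7$ (Morgan [16]). We assume neither uniqueness nor nondegeneracy of the Cheeger sets. Put
$$r_n=h^2+\sqrt{\frac{\log n}{nh}}+\Big(\frac{\log n}{k}\Big)^2 .$$

**Theorem 2.1.** *Under **H1**–**H3**, there are $c,C>0$, depending only on $M$ and $f$, such that almost surely, for all $n$ large enough,*
$$c\,\omega-Cr_n\ \le\ \mathcal I-\mathcal I_n\ \le\ C(\omega+r_n).$$

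**Remarks 2.1.**

- Suppose that $k/(\log n)^2\to\infty$. Suppose also that $nh^5(\log n)^3\to0$ if $d=2$, and that $nh^{d+2}\to0$ if $d\ge3$. Then $r_n=o(\omega)$, so that $\mathcal I-\mathcal I_n\asymp\omega$.
- For $d\le3$, the choice $h=(\log n/n)^{1/5}$ gives an error $O((\log n/n)^{2/5})$. For $d\ge4$, the choice $h=n^{-1/(d+2)}$ gives $O(n^{-2/(d+2)})$.
- The term $h^2$ cannot be removed. Take the uniform law on the unit sphere and a hemisphere $E$. Averaging over rotations gives
$$\iint_{E\times E^c}J\,d\mu\,d\mu=P(E)\,\frac{d+1}{h^{d+1}}\int_0^h u\sin^{d-1}u\,du\le P(E)(1-ch^2).$$
With Lemma 3.2(iii) and the theorem, this yields $\mathcal I-\mathcal I_n\asymp h^2+1/k$ when $d\ge4$ and $k/(\log n)^2\to\infty$. None of these bandwidths improves on $n^{-2/(d+2)}$.
- If $M$ is embedded in a Euclidean space, the Euclidean distance may be used instead. The resulting graph lies between those with geodesic radii $h$ and $h(1+Ch^2)$.

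**2.2. Estimation of the Cheeger sets.** A rate for the cuts requires a stability condition, of the type discussed in [7, 15].

- **H4.** There are finitely many Cheeger sets. Each of them, say $E$, satisfies $P(E')-\mathcal I\beta(\mu(E'))\ge c\,\mu(E'\Delta E)^2$ whenever $\mu(E'\Delta E)$ is small enough.

**Corollary 2.1.** *Assume **H1**–**H4** and let $A_n$ be an optimal cut. Almost surely, for all $n$ large enough, some Cheeger set $E$ satisfies*
$$\mu_n(A_n\Delta E)\le C\sqrt{\omega+r_n}.$$

**Remark 2.2.** We do not claim that this last rate is exact.

## 3. Proof of Theorem 2.1

### 3.1. Auxiliary results and proof of Theorem 2.1

Hypotheses **H1**–**H3** are in force. The constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $M$, $f$ and the Cheeger set under study. Constants $C_*$ may also depend on the parameters $p,N,\varepsilon$ introduced later. "Eventually" means almost surely for all large $n$. We denote by $A_n$ any optimal cut.

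**Proposition 3.1.** *Eventually, $\mathcal I_n\le\mathcal I-c\,\omega+Cr_n$.*

**Proposition 3.2.** *(i) Eventually, $\beta(\mu_n(A_n))\ge c$.*

*(ii) Almost surely, every subsequence has a further subsequence and a Cheeger set $E^*$ such that $\limsup\mu_n(A_n\Delta E)\le\mu(E^*\Delta E)$ for all Cheeger sets $E$.*

*(iii) Let $E$ be a Cheeger set and $\eta>0$ be small. Eventually, if $\mu_n(A_n\Delta E)\le\eta$, all sample points of $A_n\Delta E$ lie within $C(\eta^{1/d}+h\log n)$ of $\partial E$.*

**Proposition 3.3.** *For each Cheeger set $E$ there are $\eta(E),C(E)>0$ such that eventually, if $\mu_n(A_n\Delta E)\le\eta(E)$,*
$$P_n(A_n)-\mathcal I\beta(\mu_n(A_n))\ge-C(E)(\omega+r_n).$$

**Proof of Theorem 2.1.** The first inequality is Proposition 3.1. Cheeger sets have bounded perimeters, and volumes bounded away from $0$ and $1$, so they form a compact subset of $L^1(\mu)$. Cover it by finitely many open balls with centers $E_i$ and radii $\eta(E_i)$. By Proposition 3.2(ii), eventually $\mu_n(A_n\Delta E_i)\le\eta(E_i)$ for some $i$. Apply Proposition 3.3 and divide by $\beta(\mu_n(A_n))\ge c$ •

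Two conventions are used below. First, probabilities are computed for a Poisson process of intensity $n\mu$, with $\mu_n$ equal to $1/n$ times its counting measure. This process has exactly $n$ points with probability at least $c/\sqrt n$, and is then distributed as the sample. Thus a property which fails with Poisson probability $O(n^{-2})$ holds eventually for the sample.

Second, a *partition at scale $\ell$* of a compact manifold consists of the Voronoi cells $Q$ of a maximal $\ell/2$-separated set. Write $Q\sim Q'$ if $\mathrm{dist}(Q,Q')\le\ell$, which includes $Q=Q'$. Each cell has boundedly many neighbors. Its *core* is the ball of radius $\ell/8$ about its center. Normalize the functions $(1-8\,\mathrm{dist}(\cdot,Q)/\ell)_+$ into a partition of unity $(\pi_Q)$. For a step function $a=(a_Q)$, put $\tilde a=\sum a_Q\pi_Q$. Then $\tilde a=a_Q$ on the core of $Q$, and on all of $Q$,
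$$|\tilde a-a_Q|+\ell|\nabla\tilde a|\le C\sum_{Q'\sim Q}|a_Q-a_{Q'}|.\tag{3.1}$$

### 3.2. The layer around a Cheeger set

Fix a Cheeger set $E$, and let $dy$ be the Riemannian measure on $\Gamma=\partial E$. Reparametrizing the normal geodesics gives smooth coordinates $(y,t)\in\Gamma\times(-10t_0,10t_0)$, with $t_0\le1$, in which $E=\{t<0\}$ and $d\mu=dy\,dt$. For a function $w$ on $\Gamma$, let $E_w$ be equal to $\{t<w(y)\}$ in this neighborhood and to $E$ outside.

Take a reference function $b\in C^2(\Gamma)$ with $|b|\le t_0$ and $|\nabla b|\le1$, and put $s=t-b(y)$. The coordinates $(y,s)$ are locally bi-Lipschitz, uniformly in $b$, and $d\mu=dy\,ds$. Define
$$F(x,x')=J(x,x')\,\mathrm{sign}(s(x')-s(x)),\qquad H_n(x)=\int F(x,x')\,d\mu_n(x').$$
Let $A$ agree with $E_b$ outside $\{|s|\le2t_0\}$. Call a pair $(x,x')\in A\times A^c$ *inverted* if $s(x)>s(x')$, and put
$$\Phi_n(A)=\iint_{A\times A^c}F\,d\mu_n\,d\mu_n,\qquad D(A)=\iint_{\text{inverted pairs}}J\,d\mu_n\,d\mu_n .$$
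Almost surely there are no ties between heights. Since $F$ is antisymmetric,
$$P_n(A)=\Phi_n(A)+2D(A),\qquad \Phi_n(A)-\Phi_n(A')=\int(\mathbf 1_A-\mathbf 1_{A'})H_n\,d\mu_n.\tag{3.2}$$
Note that $D(E_b)=0$. We write $P_h,H_h,\Phi_h$ for the same quantities with $\mu$ in place of $\mu_n$. They satisfy the same identities. By the Mecke formula, they are the expectations of $P_n,H_n,\Phi_n$.

Let $\mathcal M(b)(y)$ be the value of $f^{-1}\mathrm{div}(f^2\nabla s/|\nabla s|)$ at $s=0$. By the first variation formula, $\mathcal M(b)$ is the gradient of $b\mapsto P(E_b)$ in $L^2(dy)$. Since $E$ minimizes $P$ at fixed volume, $\mathcal M(0)$ is a constant $H_0$.

**Lemma 3.1.** *(i) If $\|b\|_{C^6}\le t_0$, then $P_h(E_b)=P(E_b)+O(h^2)$, and $H_h(y,s)=\mathcal M(b)(y)+O(h+|s|)$ for $|s|\le4t_0$.*

*(ii) If $|b|\le h$ and $|\nabla b|\le1$, then $H_h=H_0+O(h+\|b\|_{C^2})$ on $\{|s|\le h\}$.*

**Proof.** Write a pair of nearby points as $\exp_z(\mp v/2)$. In the variables $(z,v)$, the density of $\mu\otimes\mu$ is even in $v$, hence equals $f(z)^2+O(h^2)$. Let $z$ run with arc length $u$ along the geodesic leaving $\partial E_b$ in the outer normal direction $e$, and transport $v$ along it. Then $\exp_z(-v/2)\in E_b$ if and only if $u<u(v)$, for a $C^3$ function $u(v)=\langle v,e\rangle/2+O(|v|^2)$.

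The pair belongs to $E_b\times E_b^c$ when $u(-v)\le u<u(v)$. This interval has length $\langle v,e\rangle_++O(h^3)$ and midpoint $O(h^2)$. Its contribution is therefore $f^2\langle v,e\rangle_++O(h^3)$. Integration over $v$ and $\partial E_b$ gives the first assertion.

Now suppose that, for $|v|\le h$,
$$s(\exp_xv)-s(x)=\langle\xi,v\rangle+\tfrac12S(v,v)+O(\gamma h^2),$$
where $|\xi|\ge c$, $|S|\le C$ and $\gamma\ge h$. Write $e=\xi/|\xi|$ and $v=v'+v_de$ with $v'\perp e$. Outside a set of volume $O(\gamma h^{d+1})$, this expression has the sign of $v_d+S(v',v')/(2|\xi|)$. The density of $\mu$ is $f(x)+df(v)+O(h^2)$, and $\int_{|v'|\le1}v_1^2\,dv'=\sigma$. Hence
$$H_h(x)=f(x)\,\frac{\mathrm{tr}(S|_{e^\perp})}{|\xi|}+2\partial_ef(x)+O(\gamma).$$
For (i), take $S=\nabla^2s$ and $\gamma=h$. The main term is then $f^{-1}\mathrm{div}(f^2\nabla s/|\nabla s|)$, which is Lipschitz. For (ii), take $S=\nabla^2t$ and $\gamma=h+\|b\|_{C^2}$, and note that $\xi=\nabla t+O(\gamma)$ and $|t|\le2h$ •

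For the rest of this subsection, fix $b$ with $\|b\|_{C^6}\le t_0$ and a number $p\ge10$. All estimates are uniform in $b$.

Partition $\Gamma$ at scale $\ell=c_1h$ into $\nu\asymp h^{1-d}$ sets $Q$. The region $\{|s|\le4t_0\}$ is divided into *columns* $\{y\in Q\}$, and these into *cells* $(Q,j)=Q\times[j\ell,(j+1)\ell)$. We discard incomplete cells at the two ends. Two cells are neighbors if $Q\sim Q'$ and $|j-j'|\le1$. Choose $c_1$ so small that any two points in neighboring cells are joined. Divide each cell further into *slices* of thickness $\kappa\ell$, where
$$1/\kappa=\big\lfloor(k^{-1/2}+h+K\log n/k)^{-1}\big\rfloor$$
and $K=K(p)$ is large. Then $\kappa\to0$ and $\kappa^2\le C_*(\omega+r_n)$.

For a cell $q$, put
$$Z_q=1+\frac n{\sqrt k}\sup_S|\mu_n(S)-\mu(S)|,$$
where $S$ ranges over the sets $B(x,h)\cap(Q'\times I)$, with $x\in q$, $Q'$ in the partition and $I$ an interval. For the normalized restriction of $\mu$ to the $h$-neighborhood of $q$, this class has polynomial bracketing numbers, uniformly in $q$ and $h$. For such a class, the supremum of the empirical process exceeds $z$ with probability at most $Ce^{-z^2}$, at any sample size ([17], Theorem 2.14.9). Conditioning on the number of points in the neighborhood, which is Poisson with mean $\asymp k$, we get
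$$\mathbb P(Z_q>z)\le Ce^{-cz^2},\qquad 0\le z\le\sqrt k.\tag{3.3}$$

Let $G$ be the event that $\mu_n(M)\le2$, that $Z_q\le K\sqrt{\log n}$ for all cells, and that $\mu(S)/2\le\mu_n(S)\le2\mu(S)$ for all slices. By (3.3) and Bernstein's inequality, $\mathbb P(G^c)\le n^{-p}$ for $K$ and $n$ large. From the definition of $Z_q$,
$$|H_n-H_h|\le \frac{CZ_q}{h\sqrt k}\quad\text{on }q.\tag{3.4}$$
Let $S\subset q$ and $S'\subset q'$ be of the form base $\times$ interval, with $\mu_n(q)\le2\mu(q)$. Writing $\mu_n^{\otimes2}-\mu^{\otimes2}=\mu_n\otimes(\mu_n-\mu)+(\mu_n-\mu)\otimes\mu$, we also get
$$\Big|\iint_{S\times S'}F\,d(\mu_n^{\otimes2}-\mu^{\otimes2})\Big|\le Ch^{d-1}\frac{Z_q+Z_{q'}}{\sqrt k}.\tag{3.5}$$

Call a step function $a=(a_Q)$ *admissible* if it takes values in $\kappa\ell\,\mathbb Z\cap[-2t_0,2t_0]$ and $|a_Q-a_{Q'}|\le(C_1+2)\ell$ for $Q\sim Q'$. Here $C_1$ is the constant of Proposition A. Put
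$$R(a)^2=h^{d-3}\sum_{Q\sim Q'}(a_Q-a_{Q'})^2,\qquad Z_Q(a)=\max_{|j-\lfloor a_Q/\ell\rfloor|\le2}Z_{(Q,j)}.$$
Let $\Pi_j$ be the projection of $L^2(dy)$ on the first $j$ eigenfunctions of the Laplacian of $\Gamma$, and let $j_0$ be the number of components of $\Gamma$. By (3.1), $\|a-\tilde a\|_2\le ChR(a)$ and $\|\nabla\tilde a\|_2\le CR(a)$. Weyl's law then gives, for every step function,
$$\|a-\Pi_ja\|_2\le Cj^{-1/(d-1)}R(a),\qquad j_0\le j\le\nu.\tag{3.6}$$

**Lemma 3.2.** *With probability at least $1-C_*n^{-p}$, the event $G$ occurs and, for all admissible $a$:*

*(i) $h^{d-1}\sum_QZ_Q(a)^2\le C$;*

*(ii) $|(\Phi_n-\Phi_h)(E_{b+a})|+|(\mu_n-\mu)(E_{b+a})|\le C_*(\sqrt\omega\,R(a)+\omega+r_n)$;*

*(iii) for $a=0$, the left side of (ii) is at most $C_*\sqrt{\log n/(nh)}$.*

**Proof.** Variables attached to the columns, each depending only on the points within $Ch$ of its column, can be split into boundedly many independent families. We use this twice.

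*Proof of (i).* By (3.3) and Hölder's inequality, $\mathbb E\exp(c\sum_Q\min(Z_Q(a)^2,k))\le C^\nu$ for fixed $a$. This sum depends only on the profile $\lfloor a/\ell\rfloor$. Counting increments along a spanning tree of each component shows that there are at most $C^\nu$ profiles. Thus (i) holds on $G$, except with probability $e^{-\nu}\le n^{-p}$.

*Sub-Gaussian bounds.* Let $G_Q\supset G$ be the event that the conditions on cells and slices hold in the columns within $Ch$ of column $Q$. Let $W_Q$ be centered variables, local in the above sense, with $\mathbb EW_Q^2\le Cn^3$ and $\|W_Q\mathbf 1_{G_Q}\|_{\psi_2}\le w_Q$, where $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. By Cauchy–Schwarz, $\sum_Q|\mathbb EW_Q\mathbf 1_{G_Q}|\le Cn^{-2}$. Hence
$$\Big\|\mathbf 1_G\sum_QW_Q\Big\|_{\psi_2}\le C\Big(\sum_Qw_Q^2\Big)^{1/2}+Cn^{-2}.\tag{3.7}$$
Let $Y_a=\mathbf 1_G(\Phi_n-\Phi_h)(E_{b+a})$. We claim that
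$$\|Y_a\|_{\psi_2}\le\frac C{\sqrt{nh}},\qquad \|Y_a-Y_{a'}\|_{\psi_2}\le\frac{C\|a-a'\|_2}{\sqrt{nh^3}}.\tag{3.8}$$
For the first bound, let $W_Q$ be the contribution of the pairs whose first point is in column $Q$. Since $a$ is admissible, it involves boundedly many cells. By (3.3) and (3.5), we may take $w_Q=Ch^{d-1}/\sqrt k$.

For the second, (3.2) expresses the increment as a signed sum, over the slices $S$ between $a$ and $a'$, of the centered variables
$$\int_S(H_n-H_h)\,d\mu_n+\int_SH_h\,d(\mu_n-\mu).$$
On $G_Q$, the first term has norm at most $C\mu(S)/(h\sqrt k)$, by (3.4). The second is bounded by $C\mu(S)$ on $G_Q$, so Bernstein's inequality bounds its norm by $C\sqrt{\mu(S)/n}$. This is also at most $C\mu(S)/(h\sqrt k)$, because $n\mu(S)\asymp\kappa k$ and $\kappa\ge h$. We may thus take $w_Q=Ch^{d-2}|a_Q-a'_Q|/\sqrt k$.

The right sides in (3.8) are at least $c/n$ when $a\ne a'$, so they absorb the last term of (3.7). This proves (3.8). The same applications of Bernstein's inequality prove (3.8) for $\mathbf 1_G(\mu_n-\mu)(E_{b+a})$. Assertion (iii) follows, and the next step applies to both processes.

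*Proof of (ii).* Fix $\rho$ with $\sqrt\omega+h\le\rho\le C$, and consider the admissible $a$ with $R(a)\le\rho$. By (3.6) and the min-max principle, the eigenvalues of the quadratic form $R^2$ relative to $\|\cdot\|_2^2$ satisfy $\lambda_j\ge cj^{2/(d-1)}$ for $j_0<j\le\nu$. The first $j_0$ coordinates of $a$ are bounded, and the others lie in an ellipsoid with semi-axes $C\rho j^{-1/(d-1)}$. The entropy bound for ellipsoids ([12], Section 2.5) therefore splits our set into
$$\exp\big(C(\rho/h)^{d-1}+C\log n\big)$$
classes of $L^2$ diameter at most $h$.

Each class lies in a translate of $\{R\le2\rho,\ \|\cdot\|_2\le h\}$. Its squared Gaussian width is thus at most $2\sum_j\min(h^2,4\rho^2/\lambda_j)$. This sum is $O(\rho h)$ if $d=2$, $O(\rho^2\log k)$ if $d=3$, and $O(\rho^2h^{3-d})$ if $d\ge4$. As $\rho\ge\sqrt\omega$, it is $O(\rho^2\omega\,nh^3)$ in each case. Similarly, $(\rho/h)^{d-1}\le C\rho^2\omega\,nh$.

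Recall Talagrand's comparison theorem ([12]; see [18], Sections 8.5 and 8.6). Let $T$ be a finite subset of a Euclidean space, with Gaussian width $w(T)$. If $\|Y_a-Y_{a'}\|_{\psi_2}\le\|a-a'\|$ on $T$, then $\max|Y_a-Y_{a'}|\le C(w(T)+u\,\mathrm{diam}\,T)$ with probability at least $1-2e^{-u^2}$.

Apply it in each class with $u^2=C_*((\rho/h)^{d-1}+\log n)$, and apply the first bound of (3.8) to one member of each class. With probability at least $1-n^{-p-1}$,
$$\max_{R(a)\le\rho}|Y_a|\le C_*\Big(\rho\sqrt\omega+\sqrt{\log n/(nh)}\Big).$$
Every admissible $a$ has $R(a)\le C$. A union bound over dyadic values of $\rho$ gives (ii) •

### 3.3. Proof of Proposition 3.1

Let $L_0$ be a large constant and $\tau$ a small one. Consider a scale $L$ with $L_0\le L\le k^{1/3}$ and $Lh\le c$, taking $L=L_0$ if $d\ge4$. Put
$$\alpha=\tau k^{-1/2}L^{(3-d)/2},\qquad\text{so that}\qquad c\tau k^{-1/2}\le\alpha L\le\tau.$$
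Choose $\nu_L\asymp(Lh)^{1-d}$ balls of radius $Lh$ in $\Gamma$, with centers at least $4Lh$ apart. In the $i$-th ball choose a smooth bump $\phi_i$, equal to $\alpha Lh$ on the concentric ball of radius $Lh/10$, such that
$$\int\phi_i\,dy=0,\qquad|\phi_i|\le\alpha Lh,\qquad|\nabla\phi_i|\le C\alpha,\qquad\|\phi_i\|_{C^2}\le\frac{C\alpha}{Lh}.$$

**Lemma 3.3.** *Suppose that $Lh^2\le\alpha$, and let $b$ satisfy $|b|\le h$, $|\nabla b|\le1$ and $\|b\|_{C^2}\le\alpha/(Lh)$. For $n$ large, with probability at least $1-e^{-c\nu_L}$, there is a set $I$ of indices such that*
$$P_n\big(E_{b+\sum_{i\in I}\phi_i}\big)\le P_n(E_b)-c\,\tau L^{3-d}/k .$$

**Proof.** The constants in this proof do not depend on $\tau$. Fix $i$, and put
$$\psi=\mathbf 1_{E_{b+\phi_i}}-\mathbf 1_{E_b},\qquad U=\alpha^2(Lh)^{d-1}/\tau=\alpha L^{(d+1)/2}h^{d-1}/\sqrt k .$$
By (3.2), adding the bump changes the cut by $2D+T$, where $D=D(E_{b+\phi_i})$ and $T=\int\psi H_n\,d\mu_n$.

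An inverted pair satisfies $\phi_i(y')\le s'<s<\phi_i(y)$, and $|\phi_i(y)-\phi_i(y')|\le C\alpha h$ along an edge. Hence $\mathbb ED\le C\alpha^2(Lh)^{d-1}=C\tau U$. Since $\int\psi\,d\mu=0$, Lemma 3.1(ii) gives
$$|\mathbb ET|=\Big|\int\psi(H_h-H_0)\,d\mu\Big|\le C\alpha(Lh)^d\Big(h+\frac\alpha{Lh}\Big)\le C\tau U .$$

The Wiener–Itô decomposition reads $T-\mathbb ET=T_1+T_2$, where
$$T_1=\int g\,d(\mu_n-\mu),\qquad g(x')=\int\psi(x)F(x,x')\,d\mu(x)+\psi(x')H_h(x'),$$
and
$$\mathbb ET_2^2\le\frac2{n^2}\iint\psi(x)^2F(x,x')^2\,d\mu\,d\mu\le\frac{CU^2}{k\alpha L}=o(U^2).$$

Let $c_2$ be a small constant and $\tau<c_2$. Take $x'=(y',s')$ with $y'$ within $Lh/20$ of the center of the ball, and $c_2h\le s'\le2c_2h$. If $L_0$ is large, $\psi$ is the indicator of $\{0\le s<\alpha Lh\}$ on $B(x',h)$. This layer lies below $x'$, so $g(x')\ge c\alpha L/h$. Consequently,
$$\mathrm{var}\,T_1=\frac1n\int g^2d\mu\ge\frac cn\Big(\frac{\alpha L}h\Big)^2(Lh)^{d-1}h=cU^2.$$
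Moreover $|g|\le C(1+\alpha L/h)$. The Berry–Esseen error for the Poisson integral $T_1$ is thus at most $C\|g\|_\infty/(nU)\le C(k^{-1/2}+h/\tau)$, which tends to $0$. Hence $\mathbb P(T_1\le-cU)\ge0.15$ for large $n$.

Choose $\tau$ small, and apply Markov's inequality to $D$ and $T_2^2$. With a smaller $c$, we obtain $\mathbb P(2D+T\le-cU)\ge1/10$. For $L_0$ large, the sets modified by different bumps are more than $2h$ apart. Their effects on the cut are therefore additive and independent. With probability $1-e^{-c\nu_L}$, at least $\nu_L/20$ bumps each save $cU$. Finally, $\nu_LU\asymp\tau L^{3-d}/k$ •

**Proof of Proposition 3.1.** Lemmas 3.1(i) and 3.2(iii), with $b=0$ and $p=10$, show that eventually
$$|P_n(E)-P(E)|+|\mu_n(E)-\mu(E)|\le Cr_n.\tag{3.9}$$
Thus $\mathcal I_n\le\mathcal I+Cr_n$. It suffices to treat those $n$ for which $\omega\ge\Lambda r_n$, where $\Lambda$ is a large constant. We construct a sum of bumps $w$, with $|w|\le h$, such that
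$$P_n(E_w)\le P_n(E)-c\,\omega,\tag{3.10}$$
where $c$ does not depend on $\Lambda$.

If $d\ge4$, apply Lemma 3.3 with $b=0$ and $L=L_0$. Here $Lh^2\le C/k\le\alpha$, and $\nu_L/\log n\to\infty$.

If $d=2$, take $b=0$ and $L=k^{1/3}$. The condition $Lh^2\le\alpha$ reads $h^2\le\tau\omega$, which holds. Also $1/(Lh)=\omega^2nh\ge\Lambda^2\log n$, so the failure probability is $O(n^{-2})$.

If $d=3$, use the scales $L_j=L_0\lambda^j\le k^{1/4}$ from the largest to the smallest, where $\lambda$ is a large constant. Now $\alpha=\tau k^{-1/2}$ at every scale. Since $h^2\le(\log k)/k$, we have $L_jh^2\le\alpha$, and each $\nu_{L_j}$ exceeds a positive power of $n$. Any sum $b$ of bumps with scales larger than $L_j$ satisfies
$$|b|\le Ck^{-1/4}h,\qquad|\nabla b|\le C\alpha\log k,\qquad\|b\|_{C^2}\le\frac{C\alpha}{\lambda L_jh}.$$
There are at most $\exp(C\lambda^{-2}\nu_{L_j})$ such sums. For $\lambda$ large, the conclusion of Lemma 3.3 therefore holds eventually for all $j$ and all these $b$ simultaneously. Applying it successively saves $c/k$ at each of about $\log k$ scales, which gives (3.10).

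In each case, $w$ belongs to a deterministic family of at most $\exp(Ch^{1-d})$ functions. Each of them has $\mu(E_w)=\mu(E)$ and $\mu(E_w\Delta E)\le Ch$. By Bernstein's inequality, eventually
$$|\mu_n(E_w)-\mu_n(E)|\le Ch/\sqrt k\le C\omega/\sqrt\Lambda$$
throughout the family. With (3.9) and (3.10), this proves the proposition for $\Lambda$ large •

### 3.4. Proof of Proposition 3.2

Parts (i) and (ii) follow the method of [4–6], and (iii) is De Giorgi's truncation argument.

*Proof of (i).* Partition $M$ at scale $h/3$. Eventually all cells have $\mu_n$-mass $\asymp h^d$, and so $\int J(x,\cdot)\,d\mu_n\le C/h$ for all $x$. Given a set $B$ of sample points, let $v$ be the indicator of the cells in which $B$ has a strict majority. Neighboring cells are completely joined. Hence $\int|\mathbf 1_B-v|\,d\mu_n\le ChP_n(B)$ and, by (3.1), $\|\nabla\tilde v\|_1\le CP_n(B)$.

Apply the Sobolev–Poincaré inequality to $\tilde v$, which equals $v$ on the cores. This gives
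$$\beta(\mu_n(B))\le C\big(hP_n(B)+P_n(B)^{d/(d-1)}\big).\tag{3.11}$$
Since $\mathcal I_n\le C$ by (3.9), assertion (i) follows by taking $B=A_n$.

*Proof of (ii).* Partition $M$ at scale $\gamma_nh$, where $\gamma_n\to0$ so slowly that eventually $\mu_n(q)=(1+o(1))\mu(q)$ uniformly over the cells. Let $u_n$ be the proportion of points of $A_n$ in each cell, and put $h'=(1-2\gamma_n)h$. Then
$$P_n(A_n)\ge\frac{1-o(1)}{\sigma h'^{\,d+1}}\iint_{\mathrm{dist}\le h'}u_n(x)(1-u_n(x'))\,d\mu\,d\mu .$$
For $u,u'\in[0,1]$, the quantity $u(1-u')+u'(1-u)$ is at least $u(1-u)$ and at least $|u-u'|$. The first bound gives $\int u_n(1-u_n)\,d\mu\to0$.

To use the second, recall Theorem 4.1 of [4]. On a bounded Lipschitz domain of $\mathbb R^d$, with a continuous density bounded above and below, the functionals
$$\frac1{2\sigma h'^{\,d+1}}\iint_{|x-x'|\le h'}|u(x)-u(x')|\,d\mu\,d\mu$$
Gamma-converge in $L^1$ to $\int f^2|Du|$. Moreover, bounded sequences along which they are bounded are relatively compact.

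Applied in finitely many charts, this gives a subsequence with $u_n\to\mathbf 1_{E^*}$, for some set $E^*$ of finite perimeter. Applied in disjoint, nearly isometric coordinate balls carrying nearly all the perimeter, it gives $P(E^*)\le\liminf P_n(A_n)$. By (i) and (3.9), $E^*$ is a Cheeger set. Finally, $\mu_n(A_n\Delta E)=\int|u_n-\mathbf 1_E|\,d\mu+o(1)$ for every smooth $E$.

*Proof of (iii).* Optimality implies $P_n(A_n)\le P_n(A')+C\mu_n(A_n\Delta A')$ for all $A'$. Let $B_u$ consist of the points of $A_n$ at distance more than $u$ from $E$, and put $m(u)=\mu_n(B_u)\le\eta$. The edges between $B_u$ and $A_n\setminus B_u$ have total weight at most $Ch^{-1}(m(u)-m(u+h))$. Taking $A'=A_n\setminus B_u$ gives
$$P_n(B_u)\le Cm(u)+Ch^{-1}(m(u)-m(u+h)).$$
By (3.11), the left side is at least $c\min(m(u)/h,m(u)^{1-1/d})$. For small $\eta$ and $h$ this absorbs $Cm(u)$, so that
$$m(u)-m(u+h)\ge c\min\big(m(u),\,h\,m(u)^{1-1/d}\big).$$
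Thus $m^{1/d}$ decreases by $ch$ at each step until $m\le h^d$, and $m$ then decreases geometrically. Being a multiple of $1/n$, it vanishes for $u\ge C(\eta^{1/d}+h\log n)$. The same argument applies to the complements •

### 3.5. Proof of Proposition 3.3

We first replace an arbitrary cut by an admissible graph. In the next two lemmas, $\|b\|_{C^6}\le t_0$, the event of Lemma 3.2 occurs, and $0<\varepsilon\le t_0$. We take $n$ so large that $h$, $\kappa$ and $K\sqrt{\log n/k}$ are much smaller than $\varepsilon$. By (3.4),
$$1+|H_n|\le C\min(\varepsilon,\kappa Z_q)/h\quad\text{on each cell }q.\tag{3.12}$$

**Lemma 3.4.** *Every set $B$ of sample points in $\{|s|\le2\varepsilon\}$ satisfies*
$$\mu_n(B)+\Big|\int_BH_n\,d\mu_n\Big|\le C\varepsilon P_n(B).$$

**Proof.** Let $B'$ be the union of the cells in which $B$ has a strict majority. Let $m$ count the neighboring pairs of cells with exactly one member in $B'$. Neighboring cells are completely joined and have mass $\asymp h^d$, so
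$$\mu_n(B\Delta B')\le ChP_n(B),\qquad h^{d-1}m\le CP_n(B).$$
By (3.12), it suffices to bound the two terms with $B'$ in place of $B$.

Every column meeting $B'$ contains one of the $m$ pairs. Hence $\mu_n(B')\le2\mu(B')\le C\varepsilon h^{d-1}m$. At most $Cm$ pairs of cells within distance $h$ have exactly one member in $B'$. By antisymmetry and (3.5),
$$\int_{B'}H_n\,d\mu_n=\iint_{B'\times B'^c}F\,d\mu_n\,d\mu_n=\int_{B'}H_h\,d\mu+O(\varepsilon h^{d-1}m).$$
Since $H_h$ is bounded, the result follows •

**Lemma 3.5.** *Let $A$ agree with $E_b$ at all sample points outside $\{|s|\le\varepsilon\}$, and put $D=D(A)$. There is an admissible $a$, with $|a|\le2\varepsilon$, such that*
$$R(a)^2\le C(D+\kappa^2),\tag{3.13}$$
$$\mu_n(A\Delta E_{b+a})+|\Phi_n(A)-\Phi_n(E_{b+a})|\le C(\varepsilon D+\kappa^2/\varepsilon).\tag{3.14}$$

**Proof.** *Step 1: coarse heights.* Let $h^{d-1}D_Q$ be the part of $D$ due to pairs with an endpoint in column $Q$. Then $h^{d-1}\sum D_Q\le2D$. Let $u_{Q,j}$ be the proportion of points of $A$ in the cell $(Q,j)$. For $Q\sim Q'$, counting inverted pairs gives
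$$\sum_ju_{Q,j+1}(1-u_{Q',j})\le C\min(D_Q,D_{Q'}).\tag{3.15}$$
Put $v_{Q,j}=\mathbf 1_{\{u_{Q,j}>1/2\}}$ and $m_Q=\sum_j(v_{Q,j}-\mathbf 1_{\{j<0\}})$. Then
$$m_Q-m_{Q'}-1=\sum_j(v_{Q,j+1}-v_{Q',j})\le4\sum_ju_{Q,j+1}(1-u_{Q',j}).$$
Hence $|m_Q-m_{Q'}|\le1+CD_Q$.

Let $m'$ be given by Proposition A. Call a column *good* if $m'_Q=m_Q$ and $D_Q\le c_0$, where $c_0$ is a small constant. The other columns are *bad*. There are at most $Ch^{1-d}D$ bad columns, and in these we put $a_Q=m'_Q\ell$.

*Step 2: good columns.* If $Q$ is good, (3.15) with $Q'=Q$ shows that $v_{Q,j}=\mathbf 1_{\{j<m_Q\}}$. Call the cells $j=m_Q-1$ and $j=m_Q$ *central*. A point of $A$ above the central cells forms inverted pairs with at least half of the points in the cell just below its own. The symmetric statement holds for a point of $A^c$ below the central cells. All these points together have mass at most $Ch^dD_Q$.

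In the two central cells, choose a height such that the number of their points below it equals the number of their points in $A$. The points of $A$ above this height and those of $A^c$ below it then have the same mass. Every such pair is inverted, so this mass is at most $Ch^d\sqrt{D_Q}$. Round the height to a slice boundary to define $a_Q$.

The function $a$ is admissible and $|a|\le2\varepsilon$. Call the sample points of $A\Delta E_{b+a}$ *discordant*. In a good column their mass is at most
$$Ch^d(\kappa+\sqrt{D_Q})\ \text{ in the central cells},\qquad Ch^dD_Q\ \text{ elsewhere}.\tag{3.16}$$
By (3.2) and (3.12), the good columns contribute to the left side of (3.14) at most
$$C\varepsilon D+C\kappa h^{d-1}\sum_QZ_Q(a)(\kappa+\sqrt{D_Q})\le C\varepsilon D+C\kappa(\kappa+\sqrt D).$$
The last step uses Cauchy–Schwarz and Lemma 3.2(i). This bound has the required form.

*Step 3: proof of (3.13).* Neighboring pairs with a bad member contribute at most $CD$ to $R(a)^2$. Let $Q\sim Q'$ be good, with $\delta=a_Q-a_{Q'}\ge2\kappa\ell$. Since $\delta\le Ch$, the interval $[a_{Q'},a_Q)$ contains two consecutive intervals $I'<I$, made of whole slices, with lengths between $c\delta$ and $\ell/2$.

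The sets $Q\times I\subset E_{b+a}$ and $Q'\times I'\subset E_{b+a}^c$ are completely joined, and each has mass at least $ch^{d-1}\delta$. If half of the points in one of them are discordant, we apply (3.16). Otherwise the inverted pairs between them give $D_Q\ge c(\delta/h)^2$. In both cases,
$$\delta\le Ch\big(\kappa+\sqrt{D_Q}+\sqrt{D_{Q'}}\big).$$
This is also true when $\delta<2\kappa\ell$. Summing the squares gives (3.13).

*Step 4: bad columns.* Let $B$ be the part of $A\setminus E_{b+a}$, or of $E_{b+a}\setminus A$, lying in bad columns. By Lemma 3.4, it remains to show that $P_n(B)\le CD$.

An edge leaving $B$ is cut by $E_{b+a}$, or ends at a discordant point of a good column, or is cut by $A$. By admissibility and (3.16), edges of the first two kinds have weight at most $Ch^{d-1}$ per bad column.

Edges of the third kind at a bad column $Q$ have weight at most $Ch^{d-1}\sum u_q(1-u_{q'})$. Here the sum runs over ordered pairs of cells within distance $h$, one of which is in column $Q$. Each such pair is linked by a chain of boundedly many steps of the forms
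$$(Q_1,j+1)\to(Q_2,j)\ \text{ with }Q_1\sim Q_2,\qquad (Q_1,j)\to(Q_1,j+1).$$
Along the chain, use the inequality $u(1-u'')\le u(1-u')+u'(1-u'')$, valid on $[0,1]$. Summed over $j$, a step of the first form costs at most $CD_{Q_1}$, by (3.15). A step of the second form costs at most $1+CD_{Q_1}$, because
$$u_j(1-u_{j+1})=u_{j+1}(1-u_j)+(u_j-u_{j+1})$$
and the last terms telescope to $1$. Each $Q_1$ is used for boundedly many $Q$. Summing over the bad columns gives $P_n(B)\le CD$ •

**Proof of Proposition 3.3.** We choose a large integer $N\ge j_0$, then a small $\varepsilon$, and finally a small $\eta$. Constants $C_N$ may depend on $N$ but not on $\varepsilon$. Put $\Pi=\Pi_N$, and let $V$ be its range, with orthonormal eigenbasis $\varphi_1,\dots,\varphi_N$. We extend the $\varphi_j$ to the layer as functions of $y$.

*Choice of the reference surface.* The linearization $\mathcal L$ of $\mathcal M$ at $0$ is a symmetric elliptic operator of second order, with $\langle\mathcal Lv,v\rangle\ge c\|\nabla v\|_2^2-C\|v\|_2^2$. For $N$ large it is positive on $V^\perp$. The operator $(\mathrm{Id}-\Pi)\mathcal L$ from $V^\perp\cap C^{6,1/2}$ to $V^\perp\cap C^{4,1/2}$ is then injective and Fredholm of index zero, hence invertible.

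Since $\mathcal M(0)=H_0\in V$, the implicit function theorem gives a continuous family $b_\theta\in C^6(\Gamma)$, for $\theta$ near $0$ in $V$, such that
$$b_0=0,\qquad\Pi b_\theta=\theta,\qquad\mathcal M(b_\theta)\in V.\tag{3.17}$$
Take an $h$-net, with at most $C_*h^{-N}$ points, of a ball on which $\|b_\theta\|_{C^6}\le\varepsilon/2$. With $p=N+10$, the event of Lemma 3.2 holds eventually for all $b=b_\theta$ with $\theta$ in the net. Since $nh^2/\log n\to\infty$, Bernstein's inequality also gives eventually, for these $b$ and all $j\le N$,
$$\Big|\int(\mathbf 1_{E_b}-\mathbf 1_E)\varphi_j\,d(\mu_n-\mu)\Big|\le h .$$

Let $A=A_n$ satisfy $\mu_n(A\Delta E)\le\eta$. For $\eta$ small, Proposition 3.2(iii) places the sample points of $A\Delta E$ in $\{|t|\le\varepsilon/2\}$. The vector with coordinates $\int(\mathbf 1_A-\mathbf 1_E)\varphi_j\,d\mu_n$ has norm at most $C_N\eta$, so it lies in our ball. Let $\theta$ be the nearest point of the net, and put $b=b_\theta$. As $\int(\mathbf 1_{E_b}-\mathbf 1_E)\varphi_j\,d\mu=\langle\theta,\varphi_j\rangle$, we obtain
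$$\Big|\int(\mathbf 1_A-\mathbf 1_{E_b})\varphi_j\,d\mu_n\Big|\le2h,\qquad j\le N.\tag{3.18}$$

*Size of the height function.* Let $a$ be given by Lemma 3.5, and note that $D\le P_n(A)\le C$. By (3.6) and (3.13),
$$\|a-\Pi a\|_2^2\le CN^{-2/(d-1)}(D+\kappa^2).\tag{3.19}$$
Next, $\langle a,\varphi_j\rangle=\int(\mathbf 1_{E_{b+a}}-\mathbf 1_{E_b})\varphi_j\,d\mu$. Replacing $\mu$ by $\mu_n$ changes this by at most $C_N(h+\varepsilon\|a\|_2)$. Indeed, each cell satisfies $|\mu_n(q)-\mu(q)|\le C\varepsilon\mu(q)$, the oscillation of $\varphi_j$ on it is at most $C_Nh$, and the partly covered cells have total mass $O(h)$. By (3.14) and (3.18),
$$\|\Pi a\|_2\le C_N\big(h+\varepsilon\|a\|_2+\varepsilon D+\kappa^2/\varepsilon\big).$$
Using (3.19) and $h\le\kappa\le\varepsilon$, we deduce for $\varepsilon$ small that
$$\|\Pi a\|_2^2\le C_N(\kappa^2+\varepsilon^2D).\tag{3.20}$$

*Comparison with a smooth set.* Put $E'=E_{b+\Pi a}$. Since $V$ contains the constants, $\mu(E')=\mu(E_{b+a})$. Since $\|\Pi a\|_{C^1}\le C_N\|\Pi a\|_2$ is small, Taylor's formula gives
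$$P(E')\le P(E_b)+\langle\mathcal M(b),\Pi a\rangle+C_N\|\Pi a\|_2^2 .$$
On the other hand, Lemma 3.1(i) and the version of (3.2) for $\mu$ give
$$\Phi_h(E_{b+a})=P_h(E_b)+\int_\Gamma\int_0^{a(y)}H_h\,ds\,dy\ge P(E_b)+\langle\mathcal M(b),a\rangle-C(h^2+\|a\|_2^2).$$
The two scalar products are equal, by (3.17). Taking $N$ large in (3.19), and then $\varepsilon$ small in (3.20), we get
$$\Phi_h(E_{b+a})\ge P(E')-D/4-C_*\kappa^2 .$$

Finally, $P_n(A)=\Phi_n(A)+2D$. Pass from $A$ to $E_{b+a}$ by (3.14), and from $\mu_n$ to $\mu$ by Lemma 3.2(ii). Since $\beta$ is Lipschitz, the total error in $\Phi_n(A)-\mathcal I\beta(\mu_n(A))$ is at most
$$C\varepsilon D+C_*\Big(\sqrt{\omega(D+\kappa^2)}+\omega+r_n\Big)\le D/2+C_*(\omega+r_n),$$
for $\varepsilon$ small. Therefore
$$P_n(A)-\mathcal I\beta(\mu_n(A))\ \ge\ D+\big[P(E')-\mathcal I\beta(\mu(E'))\big]-C_*(\omega+r_n).\tag{3.21}$$
The bracket is nonnegative by the definition of $\mathcal I$, and $D\ge0$. This proves the proposition •

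## 4. Proof of Corollary 2.1

By Proposition 3.2(ii), eventually $\mu_n(A_n\Delta E)\le\eta(E)$ for one of the finitely many Cheeger sets $E$. Keep the notation of the last proof. We have $\mu(E'\Delta E)=\|b+\Pi a\|_1\le C\varepsilon$, so **H4** applies to $E'$ if $\varepsilon$ was chosen small enough.

By Proposition 3.1, the left side of (3.21) is at most $Cr_n$. Hence
$$D+\|b+\Pi a\|_1^2\le C_*(\omega+r_n).$$
With (3.19), this gives $\|b+a\|_1\le C_*\sqrt{\omega+r_n}$. The cells meeting $E_{b+a}\Delta E$ have total measure at most $\|b+a\|_1+Ch$, and each has $\mu_n(q)\le2\mu(q)$. Thus
$$\mu_n(A_n\Delta E)\le\mu_n(A_n\Delta E_{b+a})+C(\|b+a\|_1+h).$$
By (3.14), the right side is at most $C_*\sqrt{\omega+r_n}$ •

## Appendix: A discrete Lipschitz truncation

The following is a discrete form of the classical truncation by maximal functions (Evans and Gariepy [19], Section 6.6).

**Proposition A.** *Let $(m_Q)$ be integers indexed by a partition of $\Gamma$ at a small scale $\ell$. There are integers $m'_Q$, with $|m'_Q|\le\max|m|$ and $|m'_Q-m'_{Q'}|\le C_1$ for $Q\sim Q'$, such that*
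$$\#\{Q:m'_Q\ne m_Q\}\le C\sum_{Q\sim Q'}\big(|m_Q-m_{Q'}|-1\big)_+ .$$
*The constants depend only on $\Gamma$.*

**Proof.** Work on one component of $\Gamma$, and put $w=\ell\tilde m$. By (3.1), $|\nabla w|\le C(1+g)$, where $g=\sum_{Q'\sim Q}(|m_Q-m_{Q'}|-1)_+$ on $Q$. Let $g^*$ be the Hardy–Littlewood maximal function of $g$. The Poincaré inequality on dyadic balls gives
$$|w(y)-w(y')|\le C\,\mathrm{dist}(y,y')\,\big(1+g^*(y)+g^*(y')\big).$$
So $w$ is $C$-Lipschitz on $\{g^*\le1\}$. It extends from this set to a $C$-Lipschitz function $w'$ with $|w'|\le\sup|w|$.

Choose $y_Q$ in the core of $Q$, with $g^*(y_Q)\le1$ if possible, and let $m'_Q$ be an integer nearest to $w'(y_Q)/\ell$. The two bounds on $m'$ follow. If $m'_Q\ne m_Q$, the whole core of $Q$ lies in $\{g^*>1\}$. By the weak maximal inequality, this set has measure at most $C\|g\|_1$. Since cells and cores have measure $\asymp\ell^{d-1}$, the result follows •

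## REFERENCES

[1] J. Shi and J. Malik, Normalized cuts and image segmentation, IEEE Trans. Pattern Anal. Mach. Intell. 22 (2000) 888–905.

[2] N. García Trillos, D. Slepčev and J. von Brecht, Estimating perimeter using graph cuts, Adv. Appl. Probab. 49 (2017) 1067–1090.

[3] E. Arias-Castro, B. Pelletier and P. Pudlo, The normalized graph cut and Cheeger constant: from discrete to continuous, Adv. Appl. Probab. 44 (2012) 907–937.

[4] N. García Trillos and D. Slepčev, Continuum limit of total variation on point clouds, Arch. Ration. Mech. Anal. 220 (2016) 193–241.

[5] N. García Trillos, D. Slepčev, J. von Brecht, T. Laurent and X. Bresson, Consistency of Cheeger and ratio graph cuts, J. Mach. Learn. Res. 17 (2016), no. 181.

[6] T. Müller and M.D. Penrose, Optimal Cheeger cuts and bisections of random geometric graphs, Ann. Appl. Probab. 30 (2020) 1458–1483.

[7] N. García Trillos, R. Murray and M. Thorpe, From graph cuts to isoperimetric inequalities: convergence rates of Cheeger cuts on data clouds, Arch. Ration. Mech. Anal. 244 (2022) 541–598.

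[8] B. Cadre, Kernel estimation of density level sets, J. Multivariate Anal. 97 (2006) 999–1023.

[9] A.I. Larkin, Effect of inhomogeneities on the structure of the mixed state of superconductors, Sov. Phys. JETP 31 (1970) 784–786.

[10] B. Dembin, D. Elboim, D. Hadas and R. Peled, Minimal surfaces in random environment, arXiv:2401.06768 (2024).

[11] M. Ajtai, J. Komlós and G. Tusnády, On optimal matchings, Combinatorica 4 (1984) 259–264.

[12] M. Talagrand, Upper and Lower Bounds for Stochastic Processes, Springer, Heidelberg, 2014.

[13] X. Cabré, Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory, Ann. Mat. Pura Appl. 199 (2020) 1979–1995.

[14] V. Pagliari, Halfspaces minimise nonlocal perimeter: a proof via calibrations, Ann. Mat. Pura Appl. 199 (2020) 1685–1696.

[15] O. Chodosh, M. Engelstein and L. Spolaor, The Riemannian quantitative isoperimetric inequality, J. Eur. Math. Soc. 25 (2023) 1711–1741.

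[16] F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, Trans. Amer. Math. Soc. 355 (2003) 5041–5052.

[17] A.W. van der Vaart and J.A. Wellner, Weak Convergence and Empirical Processes, Springer, New York, 1996.

[18] R. Vershynin, High-Dimensional Probability, Cambridge University Press, Cambridge, 2018.

[19] L.C. Evans and R.F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, Boca Raton, 1992.
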